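\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}

\title[Dimension gaps for cocompact proper actions]{Groups whose Bredon dimension is almost twice their virtual cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
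For all integers $1\leq d\leq n\leq 2d-1$ we construct a virtually torsion-free group of virtual cohomological dimension $d$ and Bredon cohomological dimension $n$ that acts properly and cocompactly on a CAT(0) cube complex. The ratio of the two dimensions therefore takes every rational value in $[1,2)$, whereas in earlier examples it is at most $3/2$. The same construction gives groups with a finite classifying space that have rational cohomological dimension $d$ and integral cohomological dimension $n$. We also prove the inequality $n\leq 2d-1$ for those finite extensions of right-angled Coxeter groups to which the criterion of Leary and Petrosyan applies.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a virtually torsion-free discrete group. A model for $\underline{E}G$ is a $G$-CW-complex with finite stabilizers in which every finite subgroup has a contractible fixed point set. The least dimension $\ugd(G)$ of such a model, the Bredon cohomological dimension $\ucd(G)$ for proper actions and the virtual cohomological dimension satisfy $\vcd(G)\leq\ucd(G)\leq\ugd(G)$. Brown asked whether the two outer terms always agree \cite[VIII.11]{Brown}. Leary and Nucinkis \cite{LN} showed that they do not, using groups that have no cocompact model for $\underline{E}G$.

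When there is a cocompact model $X$, one has
\begin{equation}\label{eq: vcd}
\vcd(G)=\max\{j \mid \HH^j_c(X)\neq 0\},
\end{equation}
and the main theorem of Degrijse and Mart\'{\i}nez-P\'erez \cite[Th.~1.1]{DMP} states that
\begin{equation}\label{eq: dmp}
\ucd(G)=\max\{j \mid \HH^j_c(X^K,X^K_{\sing})\neq 0 \ \text{for some finite}\ K\leq G\}.
\end{equation}
Here $X^K_\sing$ is the set of points whose stabilizer strictly contains $K$. They deduced that $\vcd=\ucd$ for Coxeter groups, and asked whether \eqref{eq: dmp} can ever exceed \eqref{eq: vcd}. Leary and Petrosyan \cite{LP} found that it can. They constructed a finite extension of a right-angled Coxeter group with $\vcd=2$ and $\ucd=3$, and its direct powers have $\vcd=2m$ and $\ucd=3m$. Further examples appear in \cite{DS,PP,LP2}, and \eqref{eq: dmp} is refined in \cite{PP}. To our knowledge no virtually torsion-free group with $\ucd>\frac32\vcd$ was known, with or without a cocompact model. Our main result provides such groups for every value of $\vcd$ from $3$ onwards.

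\begin{theorem}\label{th: intro main}{\rm[Th.~\ref{th: main}]}
Let $1\leq d\leq n\leq 2d-1$. There is a virtually torsion-free group $G$ that acts properly and cocompactly on an $n$-dimensional CAT(0) cube complex and satisfies
\[ \vcd(G)=d \quad\text{and}\quad \ucd(G)=\ugd(G)=n. \]
\end{theorem}

\begin{corollary}
Among groups admitting a cocompact model for proper actions, the ratio $\ucd/\vcd$ takes every rational value in $[1,2)$, and the difference $\ucd-\vcd=k$ occurs already for $\vcd=k+1$.
\end{corollary}

A parallel problem compares the rational and the integral cohomological dimension of a group of type $F$, that is, a group with a finite classifying space. Bestvina and Mess \cite{BM} gave an example with $\cd_\Q=2$ and $\cd_\Z=3$ (see also \cite{Dr,DL}), and direct powers again have ratio $3/2$. We are not aware of earlier examples with a larger ratio.

\begin{theorem}\label{th: intro rational}{\rm[Th.~\ref{th: rational}]}
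Let $1\leq d\leq n\leq 2d-1$. There is a compact non-positively curved cube complex whose fundamental group $\Gamma$ satisfies
\[ \cd_\Q(\Gamma)=\cd_{\Z[1/2]}(\Gamma)=d \quad\text{and}\quad \cd_{\F_2}(\Gamma)=\cd_\Z(\Gamma)=n. \]
\end{theorem}

Both theorems come from an operation that raises $n$ by two and $d$ by only one. We start with a cube complex equipped with mirrors, as in the reflection group method of Davis \cite{Davis}, and multiply it by a branched surface. Certain loops in the surface destroy its top cohomology. This is the mechanism behind Pontryagin surfaces, and a form of it underlies the examples in \cite{BM,Dr,LP}. The loops have to be coned off, and in a direct product the cones would cancel the gain. The new step is to cut the mirrors into pieces in such a way that each cone is met by only a few of them.

We do not know whether $\ucd\leq 2\vcd-1$ holds for all infinite virtually torsion-free groups. The general bound of L\"uck \cite{Luck} also involves the lengths of chains of finite subgroups. However, we can prove the inequality under a hypothesis that is satisfied by all the groups in \cite[Th.~1.1]{LP}.

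\begin{theorem}\label{th: intro upper}{\rm[Th.~\ref{th: upper}]}
Let a finite group $Q$ act admissibly on a finite non-empty flag complex $L$, let $W_L$ be the right-angled Coxeter group of $L$, and let $G$ have finite index in $W_L\rtimes Q$. If $\ucd(G)=\dim L+1$, then $\ucd(G)\leq 2\vcd(G)-1$.
\end{theorem}

The groups of Theorem \ref{th: intro main} are not constructed in this form. So Theorem \ref{th: intro upper} is evidence that the range in Theorem \ref{th: intro main} is optimal, and not a proof of it.

\section{Strata and cohomology with compact support}

Cubes in a cube complex are assumed to be embedded. A cube complex is non-positively curved if its vertex links are flag simplicial complexes. If it is also compact and connected, its universal cover is CAT(0) \cite[II.5.20]{BH}. A subcomplex $B$ is \emph{locally convex} if a cube of positive dimension lies in $B$ as soon as all its edges at one of its vertices do. An action is \emph{admissible} if the stabilizer of each cube (or simplex) fixes it pointwise. Throughout, $R$ denotes one of the rings $\Z$ and $\Z[1/2]$.

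\begin{definition}
Let $Z$ be a compact connected cube complex with universal cover $\widetilde Z$. We call $A\subseteq Z$ \emph{locally closed} if $A=Z_1\setminus Z_2$ for subcomplexes $Z_2\subseteq Z_1$. Writing $\widetilde Z_1$ and $\widetilde Z_2$ for the preimages in $\widetilde Z$, we put
\[ C^*(A)=C^*_c(\widetilde Z_1,\widetilde Z_2;R), \qquad \dim_c A=\sup\{j\mid \HH^j(C^*(A))\neq 0\}. \]
\end{definition}

Thus $C^*(A)$ is the free $R$-module on the open cubes of $\widetilde Z$ that lie over $A$, with differential given by incidence numbers. In particular $\dim_cA\leq\dim A$. We allow the value $\dim_cA=-\infty$.

\begin{definition}
Let $\mB$ be a finite indexed family of subcomplexes of $Z$. Call two points equivalent if they lie in exactly the same members of $\mB$. The equivalence classes are the \emph{$\mB$-strata}. They are locally closed.
\end{definition}

\begin{lemma}\label{lem: basic}
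Let $A\subseteq Z$ and $A'\subseteq Z'$ be locally closed.
\begin{enumerate}
\item If $\dim_c(A\cap\Sigma)\leq d$ for every $\mB$-stratum $\Sigma$, then $\dim_cA\leq d$.
\item In $Z\times Z'$ one has $\dim_c(A\times A')\leq\dim_cA+\dim_cA'$.
\item If $Z$ is a subcomplex and a retract of $Z'$, then $\dim_cA$ is the same whether it is computed in $Z$ or in $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points lying in at least $k$ members of $\mB$ form a subcomplex. These subcomplexes give a finite filtration of $C^*(A)$ whose quotients are direct sums of the complexes $C^*(A\cap\Sigma)$, and (1) follows. Part (2) is the K\"unneth formula for $C^*(A\times A')=C^*(A)\otimes_R C^*(A')$. In (3) the inclusion is injective on fundamental groups, so the preimage of $Z$ in $\widetilde{Z'}$ is a disjoint union of copies of $\widetilde Z$.
\end{proof}

\section{A square complex}

In this section we build the branched surface and its cones. They depend on an integer $m\geq 2$ and on the finite abelian group
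\[ P=\begin{cases} (\Z/2)^2\times(\Z/3)^2 & \text{if } R=\Z,\\ (\Z/2)^2 & \text{if } R=\Z[1/2],\end{cases} \]
which we write multiplicatively. Let $P_1,\dots,P_r$ be the subgroups of $P$ of prime order. We will use the following classical identity.

\begin{lemma}\label{lem: norm}
The norm elements $N_i=\sum_{h\in P_i}h$ generate the unit ideal of $R[P]$.
\end{lemma}

\begin{proof}
The norm elements of the $p+1$ subgroups of order $p$ in $(\Z/p)^2$ add up to $p+N$, where $N$ is the norm element of the whole group. As $N$ is a multiple of each of them, the ideal contains every prime $p$ that divides $|P|$.
\end{proof}

\begin{definition}
Arrange $m(r+1)$ squares cyclically around a common vertex, the \emph{centre}. These are the \emph{inner squares}, and the edges at the centre are the \emph{spokes}. Label the spokes by the pairs $(j,i)$ with $1\leq j\leq m$ and $0\leq i\leq r$, so that the two spokes of an inner square never have the same $j$. This is possible because $m\geq2$.

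Along each boundary edge of the resulting disc attach a new square, called an \emph{outer square}. Its edge opposite to the attaching edge is its \emph{rim}. We obtain a larger disc $D$. The outer endpoint of the spoke $(j,i)$ lies on two edges of $\partial D$, and their union is the \emph{side} $(j,i)$ of $D$.
\end{definition}

Note that the sides are pairwise disjoint, that each square has at most one edge on a side, and that the two outer squares attached to one inner square have disjoint rims.

\begin{definition}
Let $V=P\times\{0,\dots,r\}$ and call $i$ the \emph{height} of $(g,i)\in V$. Take one copy of $D$, called a \emph{tile}, for each element of $V^m$. A \emph{$j$-line} is a set of tiles obtained by fixing all coordinates except the $j$-th. When a $j$-line is given, we write $D(g,i)$ for its tile with $j$-th coordinate $(g,i)$. For every $j$, every $j$-line, every $g\in P$ and every $1\leq i\leq r$, identify by the identity map
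\begin{itemize}
\item[(a)] the sides $(j,i)$ of $D(g,0)$ and of $D(g,i)$;
\item[(b)] the sides $(j,0)$ of the tiles $D(gh,i)$ with $h\in P_i$.
\end{itemize}
Denote the resulting square complex by $F_0$. An edge that lies in exactly one square of $F_0$ is called \emph{free}.
\end{definition}

\begin{definition}
Let $\ell$ be a $j$-line. For $g\in P$ and $1\leq i\leq r$ take a rectangle $U(g,i)=[0,2]\times[0,1]$ made of two unit squares. Identify the segments $[0,2]\times\{0\}$ of $U(g,1),\dots,U(g,r)$, and identify the segments $\{0\}\times[0,1]$ of the rectangles $U(gh,i)$ with $h\in P_i$. The result is the \emph{cone} $C_\ell$. It contracts linearly to the point $(0,0)$.

We attach $C_\ell$ to $F_0$ as follows. In each $U(g,i)$, the edge path through the vertices
\[ (2,0),\ (2,1),\ (1,1),\ (0,1) \]
is identified with the path that starts at the centre of $D(g,0)$ and runs along the spoke $(j,i)$ of $D(g,0)$, the spoke $(j,i)$ of $D(g,i)$ and the spoke $(j,0)$ of $D(g,i)$. Let $F$ be the union of $F_0$ and the cones of all lines, and put $O_\ell=C_\ell\setminus F_0$.
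\end{definition}

\begin{definition}
Let $J\subseteq\{1,\dots,m\}$ and fix values for all coordinates outside $J$. Take the union of the tiles having these coordinates, together with the cones of those $j$-lines, $j\in J$, that consist of such tiles. A subcomplex of this form is called a \emph{$J$-brick}.
\end{definition}

For each $J$, the $J$-bricks cover $F_0$, and a brick meets $F_0$ in the union of its tiles. If $\ell$ is a $j$-line and $j\in J$, then exactly one $J$-brick contains $C_\ell$ and the others are disjoint from $O_\ell$. If $j\notin J$, then every $J$-brick is disjoint from $O_\ell$ and contains at most one tile of $\ell$.

The group $P^m$ acts freely on $V^m$ by translation, preserving the height of every coordinate. This induces an action on $F$ that preserves the coordinates in each tile and in each rectangle. The action is therefore admissible. It permutes the free edges and, for each $J$, the $J$-bricks. The squares of $F_0$ have trivial stabilizers.

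\begin{lemma}\label{lem: npc}
The complex $F$ is compact, connected and non-positively curved. Bricks and free edges are locally convex. An edge that lies in an odd number of squares of $F_0$ is free or is fixed by an element of order $3$ of $P^m$.
\end{lemma}

\begin{proof}
Each cone connects the tiles of its line, so $F$ is connected. We list the vertex links.
\begin{itemize}
\item At the centre of a tile, the link is the cycle of spokes together with one extra vertex for each $j$. This vertex is joined only to spokes with first label $j$, and no two of these are adjacent.
\item At the midpoint of a side glued by (a), the link is a cycle of length $8$ with one chord, which joins two opposite vertices.
\item At the midpoint of a side glued by (b), the link consists of $|P_i|$ paths of length $4$ with common endpoints, and one extra vertex joined to their midpoints.
\item At any other vertex of $F_0$, the link is a tree.
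\item At the vertex $(0,0)$ of a cone, the link is the bipartite graph that joins each $g\in P$ to the cosets $gP_1,\dots,gP_r$. At a vertex $(1,0)$ it is the complete bipartite graph $K_{2,r}$.
\end{itemize}
These are simplicial graphs without triangles, so $F$ is non-positively curved.

A single edge is locally convex. For a brick $B$ we check that a square $f\not\subseteq B$ has at most one edge in $B$. If $f$ lies in a tile, such an edge also lies in another tile and hence on a side, and $f$ has at most one edge on a side. If $f$ lies in $C_\ell$, such an edge is a spoke of a tile of $\ell$ that belongs to $B$. There is at most one such tile, and $f$ contains at most one spoke of each tile.

Finally, an edge of $F_0$ that is not free lies in two squares of $F_0$, unless it is on a side glued by (b) with $|P_i|=3$. Such a side is fixed by the copy of $P_i$ in the $j$-th factor of $P^m$.
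\end{proof}

The next two lemmas are the properties for which $F$ was designed. The first one is responsible for the gain in dimension. The second one allows the construction to be iterated.

\begin{lemma}\label{lem: first}
Fix $j$, and let $\mB$ be a family whose members are free edges or $J$-bricks for various sets $J$ containing $j$. Then $\dim_c(\Omega\cap F_0)\leq 1$ for every $\mB$-stratum $\Omega$ of $F$.
\end{lemma}

\begin{proof}
For a $j$-line $\ell$, let $\ell^\circ$ be the union of the open squares of its tiles, the open edges interior to its tiles, and the open edges of the sides along which its tiles are glued to each other. No free edge meets $\ell^\circ$. A brick in $\mB$ that meets $\ell^\circ$ contains a tile of $\ell$, and therefore contains all of them. Hence $\ell^\circ$ lies in a single stratum.

The tiles of $\ell$ are discs glued along disjoint arcs, so their union deformation retracts onto the graph $C_\ell\cap F_0$. As $C_\ell$ is contractible, this union lifts homeomorphically to $\widetilde F$. Every square over $\Omega\cap F_0$ lies in such a lift, for some $j$-line $\ell$ with $\ell^\circ\subseteq\Omega$. Fix one lift. It suffices to show that its squares represent zero in $\HH^2(C^*(\Omega\cap F_0))$.

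Orient the squares of each tile by a fixed orientation of $D$. The coboundaries of the interior edges show that all squares of the lift of $D(g,i)$ represent the same class, which we call $[g,i]$. The coboundaries of edges on the sides glued by (a) and (b) give
\[ [g,0]+[g,i]=0 \quad\text{and}\quad \sum_{h\in P_i}[gh,i]=0 \qquad (g\in P,\ 1\leq i\leq r). \]
So the $R$-linear map on $R[P]$ defined by $g\mapsto[g,0]$ vanishes on all the elements $gN_i$. By Lemma \ref{lem: norm} it is zero, and all the classes $[g,i]$ vanish.
\end{proof}

\begin{lemma}\label{lem: second}
Let $y\in F$, and let $\mB$ consist of all $P^m$-translates of the bricks and free edges that contain $y$. Then $\dim_c\Omega\leq 1$ for every $\mB$-stratum $\Omega$ of $F$.
\end{lemma}

\begin{proof}
We will list the squares of $F$ and choose an edge $e(f)$ of each square $f$, with two properties. First, the open cells $e(f)$ and $f$ lie in the same stratum. Second, all other squares containing $e(f)$ come before $f$ in the list. Induction along the list then shows that every square over $\Omega$ is a coboundary in $C^*(\Omega)$, which proves the lemma.

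We begin with the squares of $F_0$. The open squares of a tile, its open interior edges and those of its open rims that do not belong to $\mB$ all lie in one stratum. Under the $P^m$-invariant projection $F_0\to D$, every free edge in $\mB$ maps to an edge containing the image of $y$. (There is no free edge in $\mB$ if $y\notin F_0$.) Hence each inner square has an adjacent outer square whose rim is not in $\mB$. List these outer squares first, using their rims. Then list the inner squares, using the edges they share with these outer squares. Then list the remaining outer squares, using their attaching edges.

Next we treat the cones. If $y\in F_0$, let $\mathcal V$ be the set of tiles containing $y$. If $y$ lies in the open part of a cone, let $\mathcal V$ consist of one tile of the corresponding line. In both cases every brick containing $y$ contains a tile of $\mathcal V$. Moreover $\mathcal V$ is either a single tile or the set of tiles glued along one side. So for each $j$ there is an $i_0\geq1$ such that the $j$-th coordinates of the tiles in $\mathcal V$ have height $0$ or $i_0$. If $j\notin J$, it follows that the $j$-th coordinate of every tile of a $J$-brick in $\mB$ has height $0$ or $i_0$.

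Now let $\ell$ be a $j$-line and let $i\notin\{0,i_0\}$. By the above, a brick in $\mB$ contains the tile $D(g,i)$ of $\ell$ if and only if it contains $C_\ell$. Hence the two open spokes of $D(g,i)$ that lie in $U(g,i)$ are in the same stratum as $O_\ell$. Each of them lies in two inner squares and in exactly one square of a cone. We use them to list the two squares of $U(g,i)$, for all $g$ and all $i\neq i_0$. Finally we list the two squares of each $U(g,i_0)$, using their edges on the segment $[0,2]\times\{0\}$.
\end{proof}

\section{Mirrored cube complexes}

Let $Z$ be a compact connected non-positively curved cube complex with an admissible action of a finite group $Q$. Let $S$ be a finite $Q$-set, and let $(Z_s)_{s\in S}$ be non-empty locally convex subcomplexes with $qZ_s=Z_{qs}$. We call the $Z_s$ \emph{mirrors}, and we call $(Z,Q,S)$ a \emph{mirrored complex}. For a point or a cube $z$ we put $S(z)=\{s\in S\mid z\subseteq Z_s\}$. For $T\subseteq S$, a $T$-stratum is a stratum of the family $(Z_s)_{s\in T}$.

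\begin{definition}
A mirrored complex $(Z,Q,S)$ has \emph{type} $(d,n)$ if $\dim Z=n$ and the following conditions hold.
\begin{itemize}
\item[(M1)] Every $S$-stratum $\Sigma$ satisfies $\dim_c\Sigma\leq d$.
\item[(M2)] For every $z\in Z$ and every $T\subseteq Q\cdot S(z)$, every $T$-stratum $\Sigma$ satisfies $\dim_c\Sigma\leq d-1$.
\item[(M3)] There is a non-empty set $\mC$ of $n$-cubes, each having trivial stabilizer and lying in no mirror, with the following property. If an $(n-1)$-cube is a face of an odd number of cubes of $\mC$, then it lies in a mirror or is fixed by an element of order $3$ of $Q$.
\end{itemize}
\end{definition}

We can now prove the inductive step.

\begin{theorem}\label{th: step}
If $(Z,Q,S)$ has type $(d,n)$, then for some $m\geq2$ there is a mirrored complex $(Z\times F,\,Q\times P^m,\,S')$ of type $(d+1,n+2)$.
\end{theorem}

\begin{proof}
List the subsets of $S$ of the form $Q\cdot S(z)$ as $T_1,\dots,T_m$, with a repetition if this is needed to make $m\geq 2$. Let $F$ be the complex of Section 3 for this $m$. For $s\in S$ put
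\[ J(s)=\{j\mid s\in T_j\}, \]
and note that $J(qs)=J(s)$ for all $q\in Q$. Let $S'$ consist of all pairs $(s,B)$, where $s\in S$ and $B$ is a $J(s)$-brick, together with all free edges $e$ of $F$. The corresponding mirrors are
\[ Z_s\times B \qquad\text{and}\qquad Z\times e. \]
By Lemma \ref{lem: npc} this is a mirrored complex of dimension $n+2$.

\smallskip
\emph{Proof of {\rm(M1)}.} Let $\Sigma'$ be an $S'$-stratum. The sets $Z\times F_0$ and $Z\times O_\ell$ are the strata of the family of subcomplexes $Z\times(F\setminus O_\ell)$. By Lemma \ref{lem: basic}(1) it suffices to bound $\dim_c$ of the intersection of $\Sigma'$ with each of them.

Suppose that $\Sigma'$ contains a point $(z,y)\in Z\times F_0$. Let $\mB$ consist of all free edges and all $J(s)$-bricks with $s\in S(z)$. For every $s\in S$ the $J(s)$-bricks cover $F_0$, so for $y'\in F_0$ the set $S'(z',y')$ determines $S(z')$. Therefore
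\[ \Sigma'\cap(Z\times F_0)=\Sigma\times(\Omega\cap F_0), \]
where $\Sigma$ is the $S$-stratum of $z$ and $\Omega$ is the $\mB$-stratum of $y$. Choose $j$ with $T_j=Q\cdot S(z)$. Then $j\in J(s)$ for all $s\in S(z)$, so Lemma \ref{lem: first} applies to $\mB$. By (M1) for $Z$ and Lemma \ref{lem: basic}(2), the intersection has $\dim_c\leq d+1$.

Now let $\ell$ be a $j$-line. No free edge meets $O_\ell$. If $s\notin T_j$, no $J(s)$-brick meets $O_\ell$. If $s\in T_j$, exactly one $J(s)$-brick meets $O_\ell$, and it contains $O_\ell$. So for $(z',y')\in Z\times O_\ell$, the sets $S'(z',y')$ and $S(z')\cap T_j$ determine each other. Hence $\Sigma'\cap(Z\times O_\ell)$ is empty or equal to $\Sigma\times O_\ell$ for a $T_j$-stratum $\Sigma$. By (M2) for $Z$, it has $\dim_c\leq (d-1)+2$.

\smallskip
\emph{Proof of {\rm(M2)}.} Let $T'\subseteq(Q\times P^m)\cdot S'(z,y)$ and let $\Sigma'$ be a $T'$-stratum. Let $\mB$ be the family associated with $y$ in Lemma \ref{lem: second}. It contains every brick and every free edge that occurs in $T'$. For a $\mB$-stratum $\Omega$ put
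\[ T=\{s\in S\mid (s,B)\in T'\ \text{for some}\ B\supseteq\Omega\}\subseteq Q\cdot S(z). \]
For $(z',y')\in Z\times\Omega$, the set $S'(z',y')\cap T'$ consists of the pairs $(s,B)\in T'$ with $s\in S(z')$ and $B\supseteq\Omega$, and of the free edges in $T'$ that contain $\Omega$. So it determines, and is determined by, $S(z')\cap T$. Hence $\Sigma'\cap(Z\times\Omega)$ is empty or equal to $\Sigma\times\Omega$ for a $T$-stratum $\Sigma$. By (M2) for $Z$ and Lemma \ref{lem: second}, it has $\dim_c\leq(d-1)+1$. Lemma \ref{lem: basic}(1) now gives $\dim_c\Sigma'\leq d$.

\smallskip
\emph{Proof of {\rm(M3)}.} Let $\mC'$ consist of the cubes $c\times f$, where $c\in\mC$ and $f$ is a square of $F_0$. These have trivial stabilizers and lie in no mirror. A face of an odd number of them has one of two forms. The first is $c'\times f$, where $c'$ is a face of an odd number of cubes of $\mC$. Then either $c'$ is fixed by an element of order $3$, or $c'\subseteq Z_s$ for some $s$. In the latter case $c'\times f\subseteq Z_s\times B$ for a $J(s)$-brick $B$ containing $f$. The second form is $c\times e$, where $e$ lies in an odd number of squares of $F_0$. By Lemma \ref{lem: npc}, either $e$ is fixed by an element of order $3$, or $e$ is free and $c\times e$ lies in the mirror $Z\times e$.
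\end{proof}

\begin{corollary}\label{cor: exist}
For $1\leq d\leq n\leq 2d-1$ there is a mirrored complex of type $(d,n)$ whose group $Q$ is a direct power of $P$, possibly trivial.
\end{corollary}

\begin{proof}
Put $a=2d-n\geq 1$. Take the cube $[0,1]^a$, with the trivial group and with its $2a$ facets as mirrors. Conditions (M1) and (M3) for type $(a,a)$ are clear. If $T$ is a set of facets with a common point, then every $T$-stratum is a product of points, closed intervals and half-open intervals. It has $\dim_c\leq 0$, so (M2) holds. Now apply Theorem \ref{th: step} a total of $n-d$ times.
\end{proof}

\section{Applications}

We turn mirrored complexes into groups by a finite version of the basic construction of \cite[Ch.~5]{Davis}. Let $(Z,Q,S)$ have type $(d,n)$ with $1\leq d\leq n$. Put $E=\F_2^S$, and for $\sigma\subseteq S$ let $E_\sigma$ be the corresponding coordinate subspace. Define
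\[ Y_0=(E\times Z)/\!\sim, \qquad (w,z)\sim(w',z)\iff w-w'\in E_{S(z)}. \]
This is a compact cube complex, and it is connected because the mirrors are non-empty. Its cubes $[w,c]$ correspond to pairs consisting of a cube $c$ of $Z$ and a coset $w+E_{S(c)}$. The finite group $E\rtimes Q$ acts admissibly by $(u,q)[w,z]=[u+qw,qz]$. A cube $[0,c]$ has stabilizer $E_{S(c)}\rtimes Q_c$.

To make the value of the smaller dimension exactly $d$, we attach a $d$-torus at every vertex of $Y_0$. We cubulate the torus as a product of $4$-cycles, attach it along a fixed base vertex, and let $E\rtimes Q$ permute the copies. Call the result $Y$.

\begin{proposition}\label{prop: Y}
The complex $Y$ is non-positively curved and has dimension $n$. Moreover $\cd_R(\pi_1Y)=\cd_\Q(\pi_1Y)=d$.
\end{proposition}

\begin{proof}
Let $[w_i,e_i]$ be edges at a vertex of $Y_0$ that pairwise span squares. The edges $e_i$ pairwise span squares in $Z$, so they span a unique cube $c$. Local convexity of the mirrors gives $S(c)=\bigcap_iS(e_i)$. The cosets $w_i+E_{S(e_i)}$ intersect pairwise, and each is a product of subsets of $\F_2$. So they have a common point, and their intersection is a single coset of $E_{S(c)}$. Thus the edges $[w_i,e_i]$ span a unique cube, and the links of $Y_0$ are flag simplicial complexes. Attaching the tori preserves this property.

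Consider the family of subcomplexes $[w,Z]$ of $Y$, for $w\in E$. Its strata are the sets $[w,\Sigma]$, where $\Sigma$ is an $S$-stratum of $Z$, and the $d$-dimensional set $Y\setminus Y_0$. Each $[w,Z]$ is a copy of $Z$. It is a retract of $Y$, by the map that collapses the tori and sends $[w',z]$ to $[w,z]$. So (M1) and Lemma \ref{lem: basic} give $\HH^j_c(\widetilde Y;R)=0$ for $j>d$.

Since $Y$ is compact and aspherical, $\cd_R(\pi_1Y)$ is the largest $j$ for which $\HH^j(\pi_1Y;R[\pi_1Y])=\HH^j_c(\widetilde Y;R)$ is non-zero (see \cite[VIII.6.7 and VIII.7.5]{Brown}). Hence $\cd_R(\pi_1Y)\leq d$. Finally $\pi_1Y$ contains $\Z^d$, so $d\leq\cd_\Q(\pi_1Y)\leq\cd_R(\pi_1Y)$.
\end{proof}

\begin{theorem}\label{th: main}
Let $1\leq d\leq n\leq 2d-1$. There is a virtually torsion-free group $G$ acting properly and cocompactly on an $n$-dimensional CAT(0) cube complex $X$ such that
\[ \HH^j_c(X)=0\ \text{ for } j>d, \qquad \HH^n_c(X,X_\sing)\neq 0, \]
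and such that $\vcd(G)=d$ and $\ucd(G)=\ugd(G)=n$.
\end{theorem}

\begin{proof}
Take $R=\Z$, and form $Y$ from the mirrored complex of Corollary \ref{cor: exist}. The group $E\rtimes Q$ acts faithfully on $Y$, because the cubes $[0,c]$ with $c\in\mC$ have trivial stabilizers. Let $X=\widetilde Y$, and let $G$ be the group of all lifts to $X$ of elements of $E\rtimes Q$. Then $G$ contains the torsion-free group $\pi_1Y$ with finite index. By Proposition \ref{prop: Y} and \eqref{eq: vcd}, $\vcd(G)=d$ and $\HH^j_c(X)=0$ for $j>d$.

The action of $G$ on the CAT(0) cube complex $X$ is proper, cocompact and admissible. So $X$ is a cocompact model for $\underline EG$ by \cite[II.2.8]{BH}, and $\ugd(G)\leq n$. The stabilizer of a point of $X$ maps isomorphically onto the stabilizer of its image in $Y$.

Let $\widetilde\mC$ be the set of cubes of $X$ that lie over the cubes $[0,c]$ with $c\in\mC$. None of them lies in $X_\sing$. By (M3), every $(n-1)$-cube outside $X_\sing$ is a face of an even number of them. Summing the values of a cochain over $\widetilde\mC$ modulo $2$ therefore defines a surjection $C^n_c(X,X_\sing)\to\F_2$ that vanishes on coboundaries. All $n$-cochains are cocycles, so $\HH^n_c(X,X_\sing)\neq0$. Formula \eqref{eq: dmp} with $K=1$ gives $\ucd(G)\geq n$.
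\end{proof}

\begin{theorem}\label{th: rational}
Let $1\leq d\leq n\leq 2d-1$. There is a compact non-positively curved cube complex whose fundamental group $\Gamma$ satisfies $\cd_\Q(\Gamma)=\cd_{\Z[1/2]}(\Gamma)=d$ and $\cd_{\F_2}(\Gamma)=\cd_\Z(\Gamma)=n$.
\end{theorem}

\begin{proof}
Take $R=\Z[1/2]$, form $Y$ from the mirrored complex of Corollary \ref{cor: exist}, and put $\Gamma=\pi_1Y$. The first two equalities are Proposition \ref{prop: Y}.

This time $Q$ is a $2$-group. So by (M3), every cube $c'$ in the boundary of the mod $2$ chain $\sum_{c\in\mC}c$ lies in a mirror. Consider the mod $2$ chain
\[ \sum_{w\in E}\ \sum_{c\in\mC}\,[w,c]. \]
It is non-zero, since its terms are distinct. In its boundary each cube $[w,c']$ occurs $|E_{S(c')}|$ times, which is an even number. So the chain is a cycle, and $\HH_n(Y;\F_2)\neq0$ because $\dim Y=n$. Hence $n\leq\cd_{\F_2}(\Gamma)\leq\cd_\Z(\Gamma)\leq n$.
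\end{proof}

\section{An upper bound}

A finite simplicial complex $L$ is \emph{$d$-Leray} if the link of every simplex, including the empty one, has vanishing reduced rational homology in all degrees $\geq d$. Equivalently, its Stanley--Reisner ring over $\Q$ has regularity at most $d$. If $L$ is a flag complex, then $\vcd(W_L)$ is the largest $j$ such that some link has non-zero reduced integral cohomology in degree $j-1$ (see \cite{Dr} and \cite[Th.~5.4]{DMP}). In particular, $L$ is $\vcd(W_L)$-Leray.

We use Kalai's exterior algebraic shifting over $\Q$ (see \cite{Kalai} and \cite[Ch.~11]{HH}). It assigns to each simplicial complex $L$ on $\{1,\dots,N\}$ a complex $\Delta(L)$ on the same set, with the following properties.
\begin{itemize}
\item $\Delta(L)$ is shifted: replacing a vertex of a simplex by a smaller vertex outside that simplex gives a simplex.
\item $L$ and $\Delta(L)$ have the same number $f_j$ of $j$-simplices for each $j$.
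\item If $L'\subseteq L$, then $\Delta(L')\subseteq\Delta(L)$.
\item If $L$ is $d$-Leray, then so is $\Delta(L)$.
\end{itemize}

\begin{lemma}\label{lem: shift}
Let $L$ be a $d$-Leray complex of dimension $n-1$, with $d\geq1$. Let $\mC$ be a non-empty set of $(n-1)$-simplices of $L$ such that no $(n-2)$-simplex is a face of exactly one member of $\mC$. Then $n\leq 2d-1$.
\end{lemma}

\begin{proof}
We may assume that $n>d$. Let $\sigma$ be an $(n-1)$-simplex of $\Delta(L)$, and let $i$ be the least positive integer not in $\sigma$. We claim that $i>n-d$. Otherwise put $\rho=\sigma\setminus\{1,\dots,i-1\}$. Since $\Delta(L)$ is shifted, the link of $\{1,\dots,i-1\}$ contains the boundary of the simplex $\rho\cup\{i\}$. This boundary is a sphere of dimension $n-i\geq d$, and the link has dimension $n-i$. That contradicts the Leray condition and proves the claim.

Let $L'$ be the subcomplex generated by $\mC$. By the claim, every $(n-1)$-simplex $\sigma$ of $\Delta(L')$ contains $\{1,\dots,n-d\}$. Hence the faces $\sigma\setminus\{i\}$ with $i\leq n-d$ are distinct for distinct pairs $(\sigma,i)$. As $d\geq 1$, there is also an $(n-2)$-simplex of $\Delta(L')$ containing $\{1,\dots,n-d\}$. So
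\[ f_{n-2}(L')>(n-d)f_{n-1}(L'). \]
The hypothesis on $\mC$ gives $2f_{n-2}(L')\leq nf_{n-1}(L')$. Therefore $2(n-d)<n$.
\end{proof}

\begin{theorem}\label{th: upper}
Let a finite group $Q$ act admissibly on a finite flag complex $L$ of dimension $n-1\geq0$, and let $G$ have finite index in $W_L\rtimes Q$. If $\ucd(G)=n$, then $n\leq2\vcd(G)-1$.
\end{theorem}

\begin{proof}
Put $d=\vcd(G)=\vcd(W_L)$. Since $\ucd(G)\geq1$, the group $G$ is infinite and $d\geq1$. The Davis complex $X$ of $W_L$ is a model for proper actions of $W_L\rtimes Q$ (see \cite[Section~3]{LP}). It is the union of the $W_L$-translates of the chamber
\[ K=\bigcup_{\sigma\in L}[0,1]^\sigma, \]
in which the generator $s$ fixes the points with coordinate $x_s=1$. The action of $W_L\rtimes Q$ on this cubical structure is admissible, and the $n$-cubes are the translates of the cubes $[0,1]^\sigma$ with $\dim\sigma=n-1$.

Suppose that there is no set $\mC$ as in Lemma \ref{lem: shift}. Then every non-empty $Q$-invariant set of $(n-1)$-simplices has a member $\sigma$ with a codimension one face $\tau$ that lies in no other member. The open cube of $[0,1]^\tau$ meets no other translate of $K$. So among the $n$-cubes that correspond to this invariant set, only $[0,1]^\sigma$ has $[0,1]^\tau$ as a face. By admissibility, the orbit of $[0,1]^\sigma$ can be collapsed equivariantly from the orbit of this face. Starting from the set of all $(n-1)$-simplices and removing one $Q$-orbit at a time, we collapse $X$ equivariantly onto a subcomplex of dimension $n-1$. This contradicts $\ucd(G)=n$.

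Hence a set $\mC$ as in Lemma \ref{lem: shift} exists. As $L$ is $d$-Leray, that lemma gives $n\leq 2d-1$.
\end{proof}

A group with $\vcd=1$ acts properly on a tree, so Theorem \ref{th: main} is optimal for $d=1$. For larger $d$ the following question remains open. We do not even know whether $\ucd(G)$ is bounded by a function of $\vcd(G)$.

\begin{question}
Does every infinite virtually torsion-free group $G$ with a cocompact model for $\underline EG$ satisfy $\ucd(G)\leq 2\vcd(G)-1$?
\end{question}

\end{document}
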